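\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Wn}{W_{\rm n}}

\begin{document}

\title[First variations of a heterogeneous Allen--Cahn energy]
{A short proof of the convergence of first variations\\
for a heterogeneous Allen--Cahn energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study phase field energies whose wells depend on the position. Ganedi,
Marveggio, and Stinson proved that, along sequences with converging energies,
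the first variations converge to the first variation of a weighted perimeter.
We give a short, self-contained proof of this theorem by linearizing the Young
inequality behind the Modica--Mortola lower bound. It requires no equipartition
of energy, no Reshetnyak continuity theorem, and no approximation of the normal.
The same linearization identifies the velocity term in the gradient flow, and so
we also recover the conditional convergence of the heterogeneous Allen--Cahn
equation to weighted mean curvature flow.
\end{abstract}

\maketitle

\section{Introduction}

When a mixture separates in a nonuniform environment, for instance under a
temperature gradient, the composition of each pure phase changes from place to
place, and so does the cost of an interface. Diffuse interface models describe
this by a potential with moving wells. To pass from such a model to an
equilibrium condition or a law of motion for sharp interfaces, one has to know
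the limit of the forces as well as the limit of the energies. This paper
gives an elementary derivation of the limit of the forces.

On a bounded $C^2$-domain $\Omega\subset\R^N$, the energy in question is
\begin{equation}\label{eq:energy}
E_\eps[u]:=\int_\Omega\Big(\frac1\eps W(x,u)+\frac\eps2|\nabla u|^2\Big)\de x,
\end{equation}
where $W(x,\cdot)\geq0$ vanishes exactly at two points $a(x)<b(x)$. Its rescaled
gradient flow is the \emph{heterogeneous Allen--Cahn equation}
\begin{equation}\label{eq:AC}
\partial_tu_\eps=\Delta u_\eps-\frac1{\eps^2}\partial_uW(x,u_\eps)
\quad\text{in }\Omega,\qquad
\nabla u_\eps\cdot n_\Omega=0\quad\text{on }\partial\Omega.
\end{equation}
By a theorem of Bouchitt\'e \cite{Bou}, the $\Gamma$-limit of $E_\eps$ at
$u_A:=b\chi_A+a(1-\chi_A)$ is
\begin{equation}\label{eq:limit}
E[u_A]:=\int_\Omega\sigma\de|\nabla\chi_A|,\qquad
\sigma(x):=\int_{a(x)}^{b(x)}\sqrt{2W(x,s)}\de s.
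\end{equation}
The corresponding geometric evolution is \emph{weighted mean curvature flow},
\begin{equation}\label{eq:MCF}
\sigma V=\sigma H_A-\nabla\sigma\cdot n_A\quad\text{on }\partial A\cap\Omega,
\end{equation}
with a right contact angle at $\partial\Omega$. Here $n_A$ is the inner normal,
$V$ is the velocity in its direction, and $H_A=-\nabla\cdot n_A$.

The main result of Ganedi, Marveggio, and Stinson \cite[Theorem 3.1]{GMS} says
that if $u_\eps\to u_A$ and $E_\eps[u_\eps]\to E[u_A]$, then the first
variations converge too. From it they deduce a Gibbs--Thomson relation and,
under an energy convergence hypothesis of the kind introduced in \cite{LSt}, the
convergence of \eqref{eq:AC} to a $BV$ solution of \eqref{eq:MCF}
\cite[Theorem 4.3]{GMS}. We reprove both convergence theorems in full (Theorems
\ref{thm:main} and \ref{thm:flow}). We have nothing to add to their deduction of
the Gibbs--Thomson relation or to their weak-strong uniqueness theorem.

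The proof in \cite{GMS}, which is the only one we know for moving wells, finds
the limit of each term in the first variation separately. It starts from a
localized form of Bouchitt\'e's lower bound and derives equipartition of energy.
Reshetnyak's continuity theorem then gives the curvature term. The term that
produces $\nabla\sigma$ takes three further arguments: a cut-off near
$\partial\Omega$, the convergence of a matrix-valued measure, and a comparison
of the diffuse normal with a frozen vector field. The normal is frozen a second
time to treat the velocity.

We replace all of these by one observation. Up to a small error, the energy is
$\frac12\int(|p|^2+q^2)$, where $p$ is a rescaled gradient and
$q=\sqrt{2W/\eps}$. Up to a sign and a small error, the first variation is
$\int(p\cdot P+qQ)$ for suitable $P$ and $Q$. It is therefore the coefficient of
$\tau$ on the right-hand side of Young's inequality
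\[
\int|(q+\tau Q)(p+\tau P)|\leq\frac12\int\big(|p+\tau P|^2+(q+\tau Q)^2\big).
\]
To first order in $\tau$, the product on the left is linear in the gradient, so
the chain rule gives its weak limit. Convergence of the energies means that the
limiting inequality is an equality at $\tau=0$. Hence the terms of order $\tau$
on its two sides agree, and this is the theorem. The only tools are the Sobolev
chain rule, the divergence theorem, and lower semicontinuity of the total
variation. In particular, \cite{Bou} is not used.

Let us place the argument among earlier ones. For homogeneous potentials the
theorem is due to Luckhaus and Modica \cite{LM}, who introduced the route
through equipartition and Reshetnyak's theorem; see \cite{CNP} for heterogeneous
gradient terms. This route is also followed in the recent work \cite{CGP} on
oscillating potentials. Laux and Simon \cite{LS} treated the velocity term by
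freezing the normal and estimating a tilt-excess. Their technique can also
replace Reshetnyak's theorem \cite{Laux}; see \cite{LSU} for an anisotropic
version. Lemma \ref{lem:young} plays the role of these tools here.

Several of our ingredients are borrowed. The normalization of the wells and the
choice of test function come from \cite{GMS}. The use of Young's inequality
together with a primitive of $\sqrt{2W}$ goes back to \cite{MM,Mod}, and
differentiating such a primitive in $x$, as we do through Lemma
\ref{lem:chain}, occurs in \cite{GMS}. Our integration by parts is the usual
stress tensor identity, as in \cite{LM}. Finally, it is a familiar principle that
lower bounds for perturbed energies, when sharp for the unperturbed one, force
derivatives to converge. It underlies the convergence of gradients of convex
functions \cite[Theorem 25.7]{Roc} and the convergence of momenta for
$\Gamma$-converging bulk energies \cite{GP,ADZ}. Our contribution is to apply
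this principle to both factors in the Modica--Mortola inequality at once.

\subsection*{Overview}
Section \ref{sec:setting} lists the hypotheses. Section \ref{sec:first} contains
the main theorem and its proof, and Section \ref{sec:flow} treats the gradient
flow. Appendix \ref{sec:app} records the routine truncation that justifies one
integration by parts when the potential term is unbounded.

\section{Mathematical setting}\label{sec:setting}

\subsection{Notation}
Throughout, $N\geq2$, the set $\Omega\subset\R^N$ is open and bounded with
$C^2$-boundary, and $\eps\in(0,1]$ runs through a sequence tending to zero.
Constants $C$ do not depend on $\eps$. For a set $A$ of finite perimeter in
$\Omega$ we write $\nabla\chi_A=n_A|\nabla\chi_A|$. In an expression such as
$\partial_xk(x,v(x))$, only the first argument of $k$ is differentiated. We call
$\Psi\in C^1(\overline\Omega;\R^N)$ \emph{tangential} if $\Psi\cdot n_\Omega=0$
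on $\partial\Omega$.

The total variation of a vector measure $\nu$ on an open set $U$ is the supremum
of $\int\xi\cdot\mathrm{d}\nu$ over fields $\xi\in C_c^\infty(U)$ with
$|\xi|\leq1$. It is therefore lower semicontinuous under convergence in the
sense of distributions, that is, in $\mathcal D'(U)$.

\subsection{Setting}\label{subsec:setting}
Our hypotheses are those of \cite[Section 2.2]{GMS}. The wells satisfy
$a,b\in C^2(\overline\Omega)$ and $\gamma:=b-a\geq1/C$. The potential
$W\in C^2(\Omega\times\R;[0,\infty))$ vanishes exactly when
$u\in\{a(x),b(x)\}$, is comparable to $\dist^2(u,\{a(x),b(x)\})$ where this
distance is less than $1$, and obeys
\begin{equation}\label{eq:coercive}
W(x,u)\geq |u|^2/C-C.
\end{equation}
Set
\[
\Wn(x,s):=W(x,a(x)+\gamma(x)s),\qquad g:=\sqrt{2\Wn},\qquad f:=\gamma g.
\]
We assume that $\partial_xg$ and $\partial_x^2g$ are continuous on
$\overline\Omega\times\R$ and that
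\begin{equation}\label{eq:control}
|\partial_xg|\leq Cg,\qquad\text{and hence also}\qquad|\partial_xf|\leq Cf.
\end{equation}
Integrating $\partial_xg$ along the normals of $\partial\Omega$ extends $g$
continuously to $\overline\Omega\times\R$. Thus
$\sigma\in C^1(\overline\Omega)$, with
\begin{equation}\label{eq:sigma}
\sigma(x)=\int_0^1f(x,s)\de s,\qquad
\nabla\sigma(x)=\int_0^1\partial_xf(x,s)\de s.
\end{equation}
The quadratic behavior at the wells gives $\sigma\geq1/C$. We use this only in
Section \ref{sec:flow}.

To $u_\eps\in H^1(\Omega)$ we associate
\[
v_\eps:=\frac{u_\eps-a}{\gamma},\qquad
p_\eps:=\sqrt\eps\,\gamma\nabla v_\eps,\qquad
q_\eps:=\frac{g(x,v_\eps)}{\sqrt\eps},\qquad\text{so that}\quad
q_\eps p_\eps=f(x,v_\eps)\nabla v_\eps.
\]
Suppose that $E_\eps[u_\eps]\leq C$. Then $v_\eps$ is bounded in $L^2(\Omega)$
by \eqref{eq:coercive}. Since
$\nabla u_\eps=\gamma\nabla v_\eps+\nabla a+v_\eps\nabla\gamma$, it follows that
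$p_\eps$ and $q_\eps$ are bounded in $L^2(\Omega)$ and
\begin{equation}\label{eq:pq}
\|\sqrt\eps\,\nabla u_\eps-p_\eps\|_{L^2(\Omega)}\leq C\sqrt\eps,\qquad
E_\eps[u_\eps]=\frac12\int_\Omega(|p_\eps|^2+q_\eps^2)\de x+O(\sqrt\eps).
\end{equation}

\section{Convergence of first variations}\label{sec:first}

The first variations of the diffuse and the sharp energy are
\begin{align*}
\nabla E_\eps[u](\phi)&:=\int_\Omega\Big(\frac1\eps\partial_uW(x,u)\phi
+\eps\nabla u\cdot\nabla\phi\Big)\de x,\\
\delta_\Psi E[u_A]&:=\int_\Omega\big(\sigma(\Id-n_A\otimes n_A):\nabla\Psi
+\nabla\sigma\cdot\Psi\big)\de|\nabla\chi_A|.
\end{align*}

\begin{theorem}[Convergence of first variations {\cite[Theorem 3.1]{GMS}}]
\label{thm:main}
Let $A$ have finite perimeter in $\Omega$. Suppose that $u_\eps\in H^2(\Omega)$,
that $u_\eps\to u_A$ in $L^1(\Omega)$, and that $E_\eps[u_\eps]\to E[u_A]$. Then,
for every tangential $\Psi$,
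\begin{equation}\label{eq:main}
\nabla E_\eps[u_\eps](\gamma\nabla v_\eps\cdot\Psi)\to-\delta_\Psi E[u_A].
\end{equation}
\end{theorem}

As in \cite{GMS}, the statement presupposes that the integral on the left
exists, that is,
$\partial_uW(x,u_\eps)\gamma\nabla v_\eps\cdot\Psi\in L^1(\Omega)$. We assume
neither an $L^\infty$ bound on $u_\eps$ nor an upper bound on the growth of $W$.

\subsection{The chain rule and Young's inequality}
We state two lemmas on an open set $U\subset\R^m$. It will be $\Omega$ in this
section and $\Omega\times(0,T)$ in the next.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $v_\eps\in W^{1,1}(U)$ converge in $L^1(U)$ to $\chi\in BV(U;\{0,1\})$, and
put $\theta_\eps:=\chi_{\{0<v_\eps<1\}}$. If $k$ and $\partial_xk$ are
continuous on $U\times\R$, then
\[
\theta_\eps k(x,v_\eps)\nabla v_\eps\to
\Big(\int_0^1k(x,s)\de s\Big)\nabla\chi\quad\text{in }\mathcal D'(U).
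\]
\end{lemma}

\begin{proof}
Let $\bar v_\eps:=\min\{\max\{v_\eps,0\},1\}$, $K(x,s):=\int_0^sk(x,r)\de r$,
and $K_1:=K(\cdot,1)$. By bounded convergence, $K(x,\bar v_\eps)\to K_1\chi$ and
$\partial_xK(x,\bar v_\eps)\to\chi\nabla K_1$ in $L^1_{\rm loc}(U)$. Hence
\[
\theta_\eps k(x,v_\eps)\nabla v_\eps
=\nabla\big(K(x,\bar v_\eps)\big)-\partial_xK(x,\bar v_\eps)
\to\nabla(K_1\chi)-\chi\nabla K_1=K_1\nabla\chi.\qedhere
\]
\end{proof}

\begin{lemma}[Linearized Young inequality]\label{lem:young}
Let $\mu$ be a finite positive Radon measure on $U$, let $\sigma\in L^1(\mu)$,
and let $n,z\in L^1(\mu;\R^N)$ with $|n|=1$. Let $(p_\eps,q_\eps)$ and
$(P_\eps,Q_\eps)$ be bounded in $L^2(U;\R^N\times\R)$, and let
$\theta_\eps:U\to[0,1]$ be measurable. Suppose that
\begin{gather}
\frac12\int_U(|p_\eps|^2+q_\eps^2)\de x\to\int_U\sigma\de\mu,\label{eq:H1}\\
\theta_\eps q_\eps p_\eps\to\sigma n\mu\quad\text{and}\quad
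\theta_\eps(q_\eps P_\eps+Q_\eps p_\eps)\to z\mu
\quad\text{in }\mathcal D'(U).\label{eq:H2}
\end{gather}
Then
\[
\int_U(p_\eps\cdot P_\eps+q_\eps Q_\eps)\de x\to\int_Un\cdot z\de\mu.
\]
\end{lemma}

\begin{proof}
The integrals on the left are bounded. Let $L$ be their limit along a
subsequence. For $\tau\in\R$, omitting the index $\eps$, we have pointwise
\begin{align*}
\theta\,|qp+\tau(qP+Qp)|&\leq|q+\tau Q|\,|p+\tau P|+\tau^2|Q|\,|P|\\
&\leq\tfrac12(|p|^2+q^2)+\tau(p\cdot P+qQ)+\tau^2(|P|^2+Q^2).
\end{align*}
Integrate and let $\eps\to0$. Lower semicontinuity of the total variation yields
\[
\int_U(\sigma+\tau\,n\cdot z)\de\mu\leq\int_U|\sigma n+\tau z|\de\mu
\leq\int_U\sigma\de\mu+\tau L+C\tau^2.
\]
Since $\tau$ can be small and of either sign, $L=\int_Un\cdot z\de\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (Convergence of first variations)}

\begin{proof}
\textit{Step 1 (Integration by parts).}
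We omit the index $\eps$ on functions. The test function is
\[
\phi:=\gamma\nabla v\cdot\Psi
=\Psi\cdot\nabla u-\Psi\cdot\nabla a-v\,\Psi\cdot\nabla\gamma.
\]
The first expression for $\phi$, with $W(x,u)=\Wn(x,v)$, gives
\begin{equation}\label{eq:potential}
\frac1\eps\partial_uW(x,u)\phi
=\Psi\cdot\nabla\Big(\frac{q^2}2\Big)
-q\,\frac{\Psi\cdot\partial_xg(x,v)}{\sqrt\eps}.
\end{equation}
The second gives
\begin{align*}
\eps\nabla u\cdot\nabla\phi
={}&\Psi\cdot\nabla\Big(\frac\eps2|\nabla u|^2\Big)
+\eps\nabla u\cdot\nabla\Psi\,\nabla u
-\eps(\Psi\cdot\nabla\gamma)\nabla u\cdot\nabla v\\
&-\eps\nabla u\cdot\big(\nabla(\Psi\cdot\nabla a)
+v\nabla(\Psi\cdot\nabla\gamma)\big),
\end{align*}
where the last line is $O(\sqrt\eps)$ in $L^1(\Omega)$. Add the two identities,
integrate, and move the derivative in each leading term onto $\Psi$. There is no
boundary term, because $\Psi$ is tangential (see Appendix \ref{sec:app} for
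\eqref{eq:potential}). Replacing $\sqrt\eps\,\nabla u$ by $p$ with the help of
\eqref{eq:pq}, we obtain
\begin{equation}\label{eq:identity}
-\nabla E_\eps[u](\phi)=\int_\Omega(p\cdot P+qQ)\de x+O(\sqrt\eps),
\end{equation}
where
\begin{equation}\label{eq:PQ}
P:=\Big(\frac{\nabla\cdot\Psi}2+\frac{\Psi\cdot\nabla\gamma}\gamma\Big)p
-\nabla\Psi\,p,\qquad
Q:=\frac{\nabla\cdot\Psi}2\,q+\frac{\Psi\cdot\partial_xg(x,v)}{\sqrt\eps}.
\end{equation}
Here $|P|\leq C|p|$ and, by \eqref{eq:control}, $|Q|\leq Cq$. So $P$ and $Q$ are
bounded in $L^2(\Omega)$.

\textit{Step 2 (Passage to the limit).}
Since $f=\gamma g$, we have
\[
qp=f(x,v)\nabla v,\qquad
qP+Qp=\big((\nabla\cdot\Psi)\Id-\nabla\Psi\big)f(x,v)\nabla v
+\big(\Psi\cdot\partial_xf(x,v)\big)\nabla v.
\]
Lemma \ref{lem:chain} with $k=f$ and $k=\partial_{x_i}f$, together with
\eqref{eq:sigma}, shows that
\begin{equation}\label{eq:linear}
\theta f(x,v)\nabla v\to\sigma\nabla\chi_A,\qquad
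\theta\,\partial_{x_i}f(x,v)\nabla v\to\partial_i\sigma\,\nabla\chi_A.
\end{equation}
By \eqref{eq:control}, both sequences are bounded pointwise by $Cq|p|$, and
hence in $L^1(\Omega)$. We may therefore multiply \eqref{eq:linear} by
continuous functions. This proves \eqref{eq:H2} with $\mu=|\nabla\chi_A|$,
$n=n_A$, and
\begin{equation}\label{eq:z}
z=\sigma\big((\nabla\cdot\Psi)\Id-\nabla\Psi\big)n_A
+(\Psi\cdot\nabla\sigma)n_A.
\end{equation}
Condition \eqref{eq:H1} follows from \eqref{eq:pq} and the convergence of the
energies. By Lemma \ref{lem:young}, the right-hand side of \eqref{eq:identity}
tends to $\int_\Omega n_A\cdot z\de|\nabla\chi_A|=\delta_\Psi E[u_A]$.
\end{proof}

\begin{remark}[The second derivative of $g$]
Theorem \ref{thm:main} remains true without the hypothesis on $\partial_x^2g$,
which entered only in the second limit in \eqref{eq:linear}. To see this, fix
$\delta\in(0,\frac12)$ and put
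$\theta_\eps^\delta:=\chi_{\{\delta<v_\eps<1-\delta\}}$. Truncating at $\delta$
and $1-\delta$ in the proof of Lemma \ref{lem:chain} gives
$\theta_\eps^\delta k(x,v_\eps)\nabla v_\eps\to
(\int_\delta^{1-\delta}k\de s)\nabla\chi_A$. Since $f>0$ on
$\Omega\times[\delta,1-\delta]$, the fields $\theta_\eps^\delta\nabla v_\eps$
are bounded in $L^1_{\rm loc}(\Omega)$. So this limit extends to every
continuous $k$ by locally uniform approximation. For $k=f$ and
$k=\partial_{x_i}f$ the $L^1$ bounds are uniform in $\delta$, and a diagonal
choice $\delta_\eps\to0$ gives \eqref{eq:linear} with
$\theta=\theta_\eps^{\delta_\eps}$. The rest of the proof is unchanged.
\end{remark}

\section{Convergence of the gradient flow}\label{sec:flow}

We now apply the two lemmas in space-time. Fix $T\in(0,\infty)$ and put
$U:=\Omega\times(0,T)$. The symbol $\nabla$ still denotes the spatial gradient.
The solution concepts are those of \cite[Definitions 4.1 and 4.2]{GMS}.

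\begin{definition}[Weak solution of the Allen--Cahn equation]\label{def:AC}
Let $W\in C^1(\overline\Omega\times\R)$. A weak solution of \eqref{eq:AC} with
datum $u_{0,\eps}\in H^1(\Omega)\cap L^\infty(\Omega)$ is a function
\[
u_\eps\in H^1((0,T);L^2(\Omega))\cap L^2((0,T);H^2(\Omega))\cap L^\infty(U)
\]
with $u_\eps(0)=u_{0,\eps}$ such that, for almost every $t$, all
$\phi\in C^1(\overline\Omega)$, and all $T'\in[0,T]$,
\begin{gather}
\int_\Omega\eps\,\partial_tu_\eps(t)\,\phi\de x
=-\nabla E_\eps[u_\eps(t)](\phi),\label{eq:weakAC}\\
E_\eps[u_\eps(T')]+\int_0^{T'}\!\!\int_\Omega\eps|\partial_tu_\eps|^2\de x\de t
=E_\eps[u_{0,\eps}].\label{eq:dissAC}
\end{gather}
\end{definition}

\begin{definition}[$BV$ solution of weighted mean curvature flow]\label{def:BV}
Let $A(t)$, $t\in[0,T]$, be a measurable family of sets of finite perimeter in
$\Omega$, and write $\mu_t:=|\nabla\chi_{A(t)}|$ and $\mu:=\mu_t\de t$. The
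family is a $BV$ solution of \eqref{eq:MCF} with datum $A_0$ if there is
$V\in L^2(\sigma\mu)$ with the following properties.
\begin{enumerate}
\item (Velocity). For almost every $T'$ and all
$\zeta\in C_c^\infty(\overline\Omega\times[0,T))$,
\begin{equation}\label{eq:transport}
\int_{A(T')}\zeta(T')\de x-\int_{A_0}\zeta(0)\de x
=\int_0^{T'}\Big(\int_{A(t)}\partial_t\zeta\de x
-\int_\Omega V\zeta\de\mu_t\Big)\de t.
\end{equation}
\item (Motion law). For almost every $t$ and all tangential $\Psi$,
\begin{equation}\label{eq:motion}
\int_\Omega\sigma V\,\Psi\cdot n_{A(t)}\de\mu_t=-\delta_\Psi E[u_{A(t)}].
\end{equation}
\item (Dissipation). For almost every $T'$,
\begin{equation}\label{eq:diss}
E[u_{A(T')}]+\int_0^{T'}\!\!\int_\Omega\sigma V^2\de\mu_t\de t\leq E[u_{A_0}].
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}[Conditional convergence {\cite[Theorem 4.3]{GMS}}]
\label{thm:flow}
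In the setting of Subsection \ref{subsec:setting}, let $u_\eps$ be weak
solutions of \eqref{eq:AC}. Suppose that $u_{0,\eps}\to u_{A_0}$ in
$L^1(\Omega)$ and $E_\eps[u_{0,\eps}]\to E[u_{A_0}]$, where $A_0$ has finite
perimeter in $\Omega$.
\begin{enumerate}
\item (Compactness). Along a subsequence, $u_\eps\to u_A$ in $L^1(U)$, where
each $A(t)$ has finite perimeter and
$\chi_A\in C^{1/2}([0,T];L^1(\Omega))\cap BV(U)$.
\item (Limit evolution). If, along this subsequence,
\begin{equation}\label{eq:hyp}
\int_0^TE_\eps[u_\eps(t)]\de t\to\int_0^TE[u_{A(t)}]\de t,
\end{equation}
then $A(t)$ is a $BV$ solution of \eqref{eq:MCF} with datum $A_0$.
\end{enumerate}
\end{theorem}

The statement in \cite{GMS} also assumes $L^\infty$ bounds that are uniform in
$\eps$, which we do not need. Steps 1 and 2 below are the standard arguments
(cf.\ \cite{LS,GMS}), except that Lemma \ref{lem:young} supplies the limit of
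the potential energy. The simplification is in Step 3.

\begin{proof}
Put $w_\eps:=\sqrt\eps\,\partial_tu_\eps=\sqrt\eps\,\gamma\partial_tv_\eps$. By
\eqref{eq:dissAC}, $w_\eps$ is bounded in $L^2(U)$ and
$E_\eps[u_\eps(t)]\leq C$ for all $t$. In particular, the errors in
\eqref{eq:pq} and \eqref{eq:identity} are uniform in time.

\textit{Step 1 (Compactness).}
Let $F(x,s):=\int_0^sf(x,r)\de r$ and $d_\eps:=F(x,\bar v_\eps)$, with
$\bar v_\eps$ and $\theta_\eps$ as in Lemma \ref{lem:chain} and its proof. Then
\[
\nabla d_\eps=\theta_\eps q_\eps p_\eps+\partial_xF(x,\bar v_\eps),\qquad
\partial_td_\eps=\theta_\eps q_\eps w_\eps.
\]
By the Cauchy--Schwarz inequality, $\|d_\eps(t)\|_{W^{1,1}(\Omega)}\leq C$ and
$\int_t^{t'}\|\partial_td_\eps\|_{L^1(\Omega)}\leq C(t'-t)^{1/2}$ for $t<t'$.
The theorems of Rellich and Arzel\`a--Ascoli give a subsequence converging in
$C([0,T];L^1(\Omega))$ to some
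$d\in C^{1/2}([0,T];L^1(\Omega))\cap BV(U)$ with
$\sup_t\|d(t)\|_{BV(\Omega)}<\infty$.

Fix $t$ and let $\chi_\eps:=\chi_{\{v_\eps(t)>1/2\}}$. We have
$\int_\Omega\Wn(x,v_\eps(t))\de x\leq C\eps$, and $\Wn$ is continuous, coercive,
and positive for $s\notin\{0,1\}$. Hence
$|v_\eps(t)-\chi_\eps|=\dist(v_\eps(t),\{0,1\})\to0$ in measure, and also in
$L^1(\Omega)$ by the $L^2$ bound. Moreover,
$|d_\eps(t)-\sigma\chi_\eps|\leq C|v_\eps(t)-\chi_\eps|$. So $\chi_\eps$ and
$v_\eps(t)$ both converge in $L^1(\Omega)$ to $d(t)/\sigma$, which is thus a
characteristic function $\chi_{A(t)}$, with $A(0)=A_0$. Since
$1/\sigma\in C^1(\overline\Omega)$, the function $\chi_A$ has the regularity of
$d$. Dominated convergence in $t$ completes the proof of (1).

\textit{Step 2 (Velocity and dissipation).}
Let $\mu$ be as in Definition \ref{def:BV} and $n:=n_{A(t)}$, so that
$\nabla\chi_A=n\mu$ on $U$. Lemma \ref{lem:chain} in the variables $(x,t)$ gives
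\begin{equation}\label{eq:spacetime}
\theta_\eps q_\eps p_\eps\to\sigma n\mu,\qquad
\theta_\eps q_\eps w_\eps\to\sigma\,\partial_t\chi_A
\quad\text{in }\mathcal D'(U),
\end{equation}
and both sequences are bounded in $L^1(U)$. Condition \eqref{eq:H1} holds by
\eqref{eq:hyp} and \eqref{eq:pq}. For
$\zeta\in C_c^\infty(\Omega\times(0,T'))$, Lemma \ref{lem:young} with
$(P_\eps,Q_\eps)=(0,\zeta^2q_\eps)$ shows that
$\|\zeta q_\eps\|_{L^2(U)}\to\|\zeta\|_{L^2(\sigma\mu)}$. Therefore
\[
|\langle\sigma\,\partial_t\chi_A,\zeta\rangle|
\leq\|\zeta\|_{L^2(\sigma\mu)}
\liminf_{\eps\to0}\|w_\eps\|_{L^2(\Omega\times(0,T'))}.
\]
For $T'=T$, the Riesz representation theorem provides $V\in L^2(\sigma\mu)$ with
$\partial_t\chi_A=-V\mu$. For general $T'$, the same estimate gives
\begin{equation}\label{eq:Vbound}
\int_0^{T'}\!\!\int_\Omega\sigma V^2\de\mu_t\de t
\leq\liminf_{\eps\to0}\int_0^{T'}\!\!\int_\Omega w_\eps^2\de x\de t.
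\end{equation}

The equation $\partial_t\chi_A=-V\mu$ contains no spatial derivative. By
dominated convergence, its test functions need not vanish near $\partial\Omega$.
So, for $\zeta$ as in \eqref{eq:transport}, the bracket in that formula is the
weak derivative of the continuous function $t\mapsto\int_{A(t)}\zeta(t)\de x$.
This proves \eqref{eq:transport}.

At a fixed time $T'$, Lemma \ref{lem:chain}, lower semicontinuity, and
\eqref{eq:pq} give
\[
E[u_{A(T')}]\leq\liminf_{\eps\to0}\int_\Omega q_\eps(T')|p_\eps(T')|\de x
\leq\liminf_{\eps\to0}E_\eps[u_\eps(T')].
\]
Adding \eqref{eq:Vbound} and using \eqref{eq:dissAC}, we obtain \eqref{eq:diss}.

\textit{Step 3 (Motion law).}
Let $\Psi$ be tangential, let $\eta\in C_c^\infty(0,T)$, and define $P_\eps$,
$Q_\eps$, and $z$ by \eqref{eq:PQ} and \eqref{eq:z}. For fixed $\eps$ the
function $\partial_uW(x,u_\eps)$ is bounded, so \eqref{eq:weakAC} extends to all
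$\phi\in H^1(\Omega)$. For $\phi=\gamma\nabla v_\eps(t)\cdot\Psi$, its left-hand
side is $\int_\Omega w_\eps\,p_\eps\cdot\Psi\de x$. Thus \eqref{eq:identity}
gives
\[
\int_U\eta\,\big(p_\eps\cdot(P_\eps-w_\eps\Psi)+q_\eps Q_\eps\big)
\de x\de t\to0.
\]
We compute the same limit by applying Lemma \ref{lem:young} to the pair
$\eta\,(P_\eps-w_\eps\Psi,Q_\eps)$, which is bounded in $L^2(U)$. By Lemma
\ref{lem:chain}, the limits \eqref{eq:linear} hold on $U$. Together with
\eqref{eq:spacetime}, they show that
\[
\theta_\eps\,\eta\,\big(q_\eps(P_\eps-w_\eps\Psi)+Q_\eps p_\eps\big)
\to\eta\,(z+\sigma V\Psi)\mu\quad\text{in }\mathcal D'(U).
\]
Hence $\int_U\eta\,n\cdot(z+\sigma V\Psi)\de\mu=0$. As $\eta$ is arbitrary,
\eqref{eq:motion} holds for almost every $t$. The exceptional set can be chosen
independently of $\Psi$, because the tangential fields form a separable subspace
of $C^1(\overline\Omega;\R^N)$.
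\end{proof}

\appendix
\section{Integration by parts in the potential term}\label{sec:app}

For $u\in H^2(\Omega)$ we have $|\nabla u|^2\in W^{1,1}(\Omega)$, so the
divergence theorem applies to the gradient term in the proof of Theorem
\ref{thm:main}. For the potential term, set
\[
e:=\Wn(x,v),\qquad
h:=\partial_uW(x,u)\,\gamma\nabla v\cdot\Psi+\Psi\cdot\partial_x\Wn(x,v).
\]
The integrated form of \eqref{eq:potential} that we used is
\begin{equation}\label{eq:ibp}
\int_\Omega h\de x=-\int_\Omega e\,\nabla\cdot\Psi\de x.
\end{equation}
This is immediate if $u$ is bounded and $W\in C^1(\overline\Omega\times\R)$.

In general, $e$ is integrable because the energy is finite. So is $h$: its first
term by the convention stated after Theorem \ref{thm:main}, and its second by
\eqref{eq:control}. Choose $\beta\in C^1([0,\infty))$ with $0\leq\beta'\leq1$,
$\beta(y)=y$ for $y\leq1$, and $\beta'(y)=0$ for $y\geq2$. By
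\eqref{eq:coercive}, the $C^1$ function $M\beta(\Wn(x,s)/M)$ is constant for
large $|s|$. Thus $e_M:=M\beta(e/M)$ lies in $H^1_{\rm loc}(\Omega)$, and
$\Psi\cdot\nabla e_M=\beta'(e/M)h$. Integrating by parts and letting
$M\to\infty$, we get
\[
\int_\Omega\eta h\de x
=-\int_\Omega e\,(\eta\,\nabla\cdot\Psi+\Psi\cdot\nabla\eta)\de x
\]
for every Lipschitz function $\eta$ with compact support in $\Omega$. Take
$\eta=\min\{1,(\rho/\delta-1)_+\}$, where $\rho:=\dist(\cdot,\partial\Omega)$.
Since $\partial\Omega$ is $C^2$ and $\Psi$ is tangential,
$|\Psi\cdot\nabla\rho|\leq C\rho$ near $\partial\Omega$. Hence
$|\Psi\cdot\nabla\eta|\leq C\chi_{\{\rho\leq2\delta\}}$, and dominated
convergence as $\delta\to0$ gives \eqref{eq:ibp}.

\begin{thebibliography}{99}

\bibitem{ADZ} N.~Ansini, G.~Dal Maso, and C.~I.~Zeppieri,
\emph{New results on $\Gamma$-limits of integral functionals},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 185--202.

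\bibitem{Bou} G.~Bouchitt\'e,
\emph{Singular perturbations of variational problems arising from a two-phase
transition model}, Appl. Math. Optim. 21 (1990), 289--314.

\bibitem{CNP} M.~Cicalese, Y.~Nagase, and G.~Pisante,
\emph{The Gibbs--Thomson relation for non homogeneous anisotropic phase
transitions}, Adv. Calc. Var. 3 (2010), 321--344.

\bibitem{CGP} R.~Cristoferi, L.~Ganedi, and L.~Pignatelli,
\emph{Sharp interface limit of the Allen--Cahn equation with small periodic
heterogeneities}, arXiv:2612.26630 (2026).

\bibitem{GMS} L.~Ganedi, A.~Marveggio, and K.~Stinson,
\emph{Convergence of a heterogeneous Allen--Cahn equation to weighted mean
curvature flow}, Adv. Calc. Var. 18 (2025), 1301--1325. Statements are numbered
as in arXiv:2412.02567.

\bibitem{GP} A.~Giacomini and M.~Ponsiglione,
\emph{A $\Gamma$-convergence approach to stability of unilateral minimality
properties in fracture mechanics and applications},
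Arch. Ration. Mech. Anal. 180 (2006), 399--447.

\bibitem{Laux} T.~Laux,
\emph{Distributional solutions to mean curvature flow}, arXiv:2108.08347 (2021).

\bibitem{LS} T.~Laux and T.~M.~Simon,
\emph{Convergence of the Allen--Cahn equation to multiphase mean curvature
flow}, Comm. Pure Appl. Math. 71 (2018), 1597--1647.

\bibitem{LSU} T.~Laux, K.~Stinson, and C.~Ullrich,
\emph{Diffuse-interface approximation and weak-strong uniqueness of anisotropic
mean curvature flow}, arXiv:2212.11939 (2022).

\bibitem{LM} S.~Luckhaus and L.~Modica,
\emph{The Gibbs--Thompson relation within the gradient theory of phase
transitions}, Arch. Ration. Mech. Anal. 107 (1989), 71--83.

\bibitem{LSt} S.~Luckhaus and T.~Sturzenhecker,
\emph{Implicit time discretization for the mean curvature flow equation},
Calc. Var. Partial Differential Equations 3 (1995), 253--271.

\bibitem{Mod} L.~Modica,
\emph{The gradient theory of phase transitions and the minimal interface
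criterion}, Arch. Ration. Mech. Anal. 98 (1987), 123--142.

\bibitem{MM} L.~Modica and S.~Mortola,
\emph{Un esempio di $\Gamma^-$-convergenza},
Boll. Un. Mat. Ital. B (5) 14 (1977), 285--299.

\bibitem{Roc} R.~T.~Rockafellar,
\emph{Convex Analysis}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
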